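\documentclass[aps,showkeys,prd]{revtex4}
\usepackage{amsmath,amssymb,amsfonts,bm}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\V}{{\cal V}}
\newcommand{\bV}{\bm{\mathcal V}}

\begin{document}

\title{Nonlocal CPT odd electromagnetic actions for Lorentz violating fermions\\ with type-I and type-II tilting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The medium contribution to the CPT odd vacuum polarization of tilted, anisotropic Weyl fermions is obtained in closed form for arbitrary frequency, wave vector, chemical potential and temperature. A single expression covers type-I and type-II cones. For the latter, the cutoff enters only through terms that are independent of the temperature and at most linear in the chemical potential. We prove, with an error bound, that the same expression governs multiband lattice models near the nodal energy, even when large Fermi pockets are present. This yields cutoff independent predictions for the Hall response of type-II Weyl semimetals.
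\end{abstract}

\keywords{Lorentz violation, Vacuum polarization, Thermal field theory, Weyl semimetals}
\maketitle

\section{Introduction}

Integrating out the fermions of the Standard Model Extension (SME) \cite{CK} induces a Chern-Simons term for the photon. In vacuum its coefficient is finite but depends on the regulator \cite{JK}. In a Weyl semimetal (WSM) the band structure fixes this coefficient, which then describes the anomalous Hall effect \cite{ZB}. At finite density the carriers produce a further CPT odd response, and this is the subject of the present work. We study it for the action
\begin{equation}
S=\int d^4x\,\bar\Psi\left(\Gamma^\mu i\partial_\mu-M-e\Gamma^\mu A_\mu\right)\Psi,\qquad
\Gamma^\mu=c^\mu{}_\nu\gamma^\nu+d^\mu{}_\nu\gamma^5\gamma^\nu,\qquad
M=a_\mu\gamma^\mu+b_\mu\gamma^5\gamma^\mu ,
\label{action}
\end{equation}
with $\hbar=c=1$, signature $(+,-,-,-)$ and $\epsilon^{0123}=1$. Each chirality describes a Weyl cone with a dimensionless tilt $\bV$. The cone is of type I if $\V=|\bV|<1$ and of type II if $\V>1$ \cite{Soluyanov}.

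G\'omez, Mart\'in-Ruiz and Urrutia \cite{GMU} calculated the CPT odd effective action of (\ref{action}) for type-I cones with $\Gamma^0=\gamma^0$, at temperature $T=0$ and to first order in the photon momentum $p^\mu=(\omega,{\bf q})$. They found axion electrodynamics with $\Theta=2{\cal B}_\lambda x^\lambda$, where the constant ${\cal B}_\lambda$ is linear in the chemical potential $\mu$. The anisotropic case was developed in Ref.~\cite{GMMU}. Reference \cite{MMU} recently treated type-II cones with a hard cutoff, again at $T=0$ and to first order in $p$.

Results beyond this order are available in special configurations. The untilted cone was studied in Ref.~\cite{KW}, and the frequency dependence at ${\bf q}=0$ in Refs.~\cite{SAP,MC}. The most complete results that we know for tilted cones are those of van der Wurff and Stoof \cite{WS1,WS2}, which concern type I. They obtained the long-wavelength limit for all directions of ${\bf q}$, and the full response at $T=0$ for a transverse wave with ${\bf q}\parallel\bV$. They noted that they could not perform the integrals for general $\omega$ and ${\bf q}$ at other angles \cite{WS1}. Type-II cones present an additional difficulty. Their Fermi surface is open in the linear model, so the Hall conductivity depends on the cutoff \cite{ZT,FZB,MMU}. Particular lattice models have been studied \cite{MMT}, but one would like to know which predictions of the linear model hold in every crystal.

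Here we obtain two results. The first is the closed expression (\ref{FT}), valid for all $\omega$, ${\bf q}$, $\mu$ and $T$, any anisotropy and any tilt $\V\neq1$. For type I it is the entire medium contribution. For type II it is the part that does not depend on the cutoff. The second result, Eq.~(\ref{main}), is a proof that this expression describes a general tight-binding model near the nodal energy. The remainder of the band structure contributes, to leading order, only a temperature independent term of the form $X(p)+\mu Y(p)$.

Several ideas are borrowed. The covariant treatment of a heat bath is standard \cite{Weldon}, and boosts and effective metrics have been applied to tilted cones in Refs.~\cite{TCG,JJ}. The decomposition into momentum shells around a node follows the rigorous work on undoped lattice WSMs with pointlike Fermi surfaces \cite{Mastropietro,GMP}. Our calculation combines them by working in the rest frame of the photon. That frame remains available for type-II cones, whose heat bath has a spacelike four-velocity and hence no rest frame.

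\section{The effective action}

We write $S^{(2)}_{\rm eff}=\frac12\int\frac{d^4p}{(2\pi)^4}A_\mu(-p)\Pi^{\mu\nu}(p)A_\nu(p)$ and work with the retarded continuation of the kernel, $\im\omega>0$. The induced current is $J^\mu=-\Pi^{\mu\nu}A_\nu$. The CPT odd contribution is the antisymmetric part, which we parametrize as in Ref.~\cite{GMU},
\begin{equation}
\Pi_A^{\mu\nu}=\tfrac12\left(\Pi^{\mu\nu}-\Pi^{\nu\mu}\right)=-i\frac{e^2}{2\pi^2}\,\epsilon^{\mu\nu\lambda\kappa}\,{\cal B}_\lambda(p)\,p_\kappa .
\label{defB}
\end{equation}
Terms of ${\cal B}_\lambda$ proportional to $p_\lambda$ are immaterial.

It is useful to begin with a formula that holds on a lattice as well as in the continuum. Let $H({\bf k})$ be a Bloch Hamiltonian with energies $E_s$, spectral projectors ${\cal P}_s$ and resolvent $G(z,{\bf k})=[z-H({\bf k})]^{-1}$. Minimal (Peierls) coupling gives the vertices $v^0=1$ and $v^i=\int_0^1dx\,\partial_iH({\bf k}+x{\bf q})$. The diamagnetic term of a bond ${\bf d}$ is proportional to $d^id^j$ and does not enter $\Pi_A$. With $f$ the Fermi function, the Kubo formula is
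\begin{equation}
\Pi_A^{\mu\nu}=-e^2\sum_{s,s'}\int\frac{d^3k}{(2\pi)^3}\,
\frac{f(E_s({\bf k})-\mu)-f(E_{s'}({\bf k}+{\bf q})-\mu)}{\omega+E_s({\bf k})-E_{s'}({\bf k}+{\bf q})}\,
\tr\left[{\cal P}_s({\bf k})v^{[\mu}{\cal P}_{s'}({\bf k}+{\bf q})v^{\nu]}\right],
\end{equation}
where the antisymmetrization includes the factor $1/2$. Shifting ${\bf k}\to{\bf k}-{\bf q}$ in the second term gives
\begin{gather}
\Pi_A^{\mu\nu}(p;\mu,T)=\int dE\,f(E-\mu)\,\rho^{\mu\nu}(E,p),\qquad
\rho^{\mu\nu}(E,p)=-e^2\sum_s\int\frac{d^3k}{(2\pi)^3}\,\delta(E-E_s)\,W_s^{\mu\nu}({\bf k},p),\label{rho}\\
W_s({\bf k},p)=w_s({\bf k},p)-w_s({\bf k},-p),\qquad
w_s^{\mu\nu}({\bf k},p)=\tr\left[{\cal P}_s({\bf k})\,v^{[\mu}\,G(E_s({\bf k})+\omega,{\bf k}+{\bf q})\,v^{\nu]}\right].\label{W}
\end{gather}
Thus $\rho(\mu,p)=\partial_\mu\Pi_A(p;\mu,0)$, where $\partial_\mu$ differentiates with respect to the chemical potential. An integration by parts restores the temperature as an average,
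\begin{equation}
\Pi_A(p;\mu,T)=\big\langle\Pi_A(p;E,0)\big\rangle,\qquad
\langle\,\cdots\rangle=\int\frac{dE}{4T\cosh^2[(E-\mu)/2T]}\,(\cdots).
\label{avg}
\end{equation}

We now specialize to the action (\ref{action}). The component of chirality $\chi=\pm1$ has the Weyl operator $\sigma_\chi^\alpha(k_\mu m^\mu{}_\alpha-C_\alpha)$, with $\sigma^\alpha_\chi=(1,\chi\bm\sigma)$, $m=c-\chi d$ and $C=a-\chi b$. We assume that $m$ is invertible and that $m^0{}_\alpha$ is future timelike, so that the kinetic matrix $m^0{}_\alpha\sigma^\alpha_\chi$ is positive. We may take $\det m>0$, since reversing the sign of the three spatial columns of $m$ only reverses $\chi$. Energies, including $\mu$, and momenta will be measured from the node $k_\mu=C_\alpha(m^{-1})^\alpha{}_\mu$.

The redefinition $\psi\to(m^0{}_\alpha\sigma^\alpha_\chi)^{-1/2}\psi$ multiplies $m$ by a boost and a positive number, and sets $m^0{}_\alpha=\delta^0_\alpha$. The Hamiltonian is then
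\begin{equation}
H({\bf k})=(\bV+\chi\bm\sigma)\cdot\mathbb A{\bf k},\qquad m^i{}_j=\mathbb A_{ji},\qquad m^i{}_0=(\mathbb A^T\bV)_i .
\label{node}
\end{equation}
We introduce
\begin{equation}
P_\alpha=p_\mu m^\mu{}_\alpha,\qquad u^\alpha=(m^{-1})^\alpha{}_0,\qquad U_\lambda=(m^{-1})^\alpha{}_\lambda\,u_\alpha .
\label{PuU}
\end{equation}
For the Hamiltonian (\ref{node}) these are
\begin{equation}
P^\alpha=(\omega-\bV\cdot\mathbb A{\bf q},\ \mathbb A{\bf q}),\qquad u^\alpha=(1,-\bV),\qquad U_0=u^2=1-\V^2,\qquad U_i=(\mathbb A^{-1}\bV)_i ,
\end{equation}
and $u\cdot P=\omega$. The final answer will contain only $\omega$, $u^2P^2$ and $U_\lambda P^2$. These are unchanged by the redefinition, so Eq.~(\ref{PuU}) can be used directly with the original $m$.

Both bands are parametrized by $k_\mu m^\mu{}_\alpha=r\,n_\alpha$, where $n^\alpha=(1,{\bf n})$, $|{\bf n}|=1$ and $r$ runs over the whole real line. Then
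\[
E_s=r\,u\cdot n,\qquad {\cal P}_s=\tfrac12\sigma^\alpha_{-\chi}n_\alpha,\qquad v^\mu=m^\mu{}_\alpha\sigma_\chi^\alpha,\qquad
G(E_s+\omega,{\bf k}+{\bf q})=\frac{\sigma_{-\chi}^\alpha(rn+P)_\alpha}{P^2+2r\,P\cdot n},
\]
and $\sum_s\int d^3k=(\det m)^{-1}\int r^2dr\,d\Omega$. We use
\[
\tr\left[\sigma^\alpha_{-\chi}\sigma_\chi^{[\gamma}\sigma_{-\chi}^{|\beta|}\sigma_\chi^{\delta]}\right]=2i\chi\,\epsilon^{\gamma\delta\alpha\beta},\qquad
m^\mu{}_\gamma m^\nu{}_\delta m^\kappa{}_\beta\,\epsilon^{\gamma\delta\alpha\beta}=(\det m)(m^{-1})^\alpha{}_\lambda\,\epsilon^{\mu\nu\lambda\kappa}
\]
to obtain
\begin{equation}
\rho^{\mu\nu}=-i\frac{e^2}{2\pi^2}\,\chi\,\epsilon^{\mu\nu\lambda\kappa}p_\kappa\,(m^{-1})^\alpha{}_\lambda\,I_\alpha(E),\qquad
I_\alpha(E)=\int\frac{d\Omega}{4\pi}\int_{-\infty}^{\infty}dr\,\delta(E-r\,u\cdot n)\,\frac{2r^2P^2\,n_\alpha}{P^4-4r^2(P\cdot n)^2},
\label{I}
\end{equation}
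where $P^4=(P^2)^2$. No expansion in $p$ has been made.

The physical momenta lie in the forward tube, the set of complex $P$ whose imaginary part is future timelike. A vector $X+iY$ with $Y$ timelike never has zero square: that would require $X\cdot Y=0$ and $X^2=Y^2>0$. Hence neither $P\cdot n$ nor $P^2\pm2rP\cdot n=(P\pm rn)^2$ vanishes in the tube.

The result will be expressed through the two roots of
\begin{equation}
z^2-\omega z+\tfrac14u^2P^2=0,\qquad z_{1,2}=\tfrac12(\omega\pm\Delta),\qquad \Delta^2=\omega^2-u^2P^2 .
\label{roots}
\end{equation}
A real root would imply $(u^2P-2zu)^2=0$, which the same observation excludes when $\V\ne1$. At ${\bf q}=0$ the roots are $\omega(1\pm\V)/2$, and the tube is connected. Therefore both roots lie in the upper half-plane for type I. For type II one lies in each half-plane, and we call the upper one $z_1$. We set
\begin{equation}
\varsigma_j=\sgn\im z_j,\qquad d_j=2z_j-\omega ,
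\end{equation}
so that $d_1=-d_2=\Delta$.

\section{The regularization}

For type II, $u\cdot n$ vanishes on a circle of the unit sphere and the integral (\ref{I}) diverges logarithmically. We first regulate it with a factor $\phi(r{\bf n}/\Lambda)$, where $\phi$ is any smooth function of compact support that equals one near the origin. In Sec.~\ref{lattice} the cutoff is replaced by a lattice. We do not reconsider the contribution at $\mu=T=0$, which contains the vacuum Chern-Simons term \cite{JK,ZB,GMU}.

\subsection{The zero-temperature contribution}
\label{zeroT}

For $E\neq0$ the radial integration gives
\begin{equation}
I_\alpha(E)=\int\frac{d\Omega}{4\pi}\,\frac{P^2n_\alpha}{2(P\cdot n)^2}\;\phi\!\left(\frac{E\,{\bf n}}{\Lambda\,u\cdot n}\right)
\left[\frac{P^4\,|u\cdot n|}{P^4(u\cdot n)^2-4E^2(P\cdot n)^2}-\frac1{|u\cdot n|}\right].
\label{Isplit}
\end{equation}
The first term in the bracket is continuous on the sphere, so its cutoff can be removed. For type I the same is true of the second term, which then does not depend on $E$.

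For type II we compare the second term at two nonzero energies $E$ and $E'$. The two cutoff functions differ only where $|u\cdot n|$ is of order $1/\Lambda$, so as $\Lambda\to\infty$ the smooth factors may be evaluated on the circle $u\cdot n=0$. With $x=1/(\Lambda|u\cdot n|)$, the integration across the circle is a Frullani integral,
\[
\sum_\pm\int_0^\infty\frac{dx}{x}\left[\phi(\pm Ex{\bf n})-\phi(\pm E'x{\bf n})\right]=2\ln|E'/E| .
\]
For both types it follows that $I_\alpha(E)-I_\alpha(E')\to{\cal M}_\alpha(E)-{\cal M}_\alpha(E')$, where
\begin{equation}
{\cal M}_\alpha(E)=\int\frac{d\Omega}{4\pi}\,\frac{P^2n_\alpha}{2(P\cdot n)^2}
\left[\frac{P^4\,|u\cdot n|}{P^4(u\cdot n)^2-4E^2(P\cdot n)^2}+2\,\delta(u\cdot n)\ln|E|\right].
\label{M}
\end{equation}
The function $\phi$ has disappeared. The integrand is homogeneous of degree $-2$ in the null vector $n$, which is the condition for an integral over $d\Omega$ to be independent of the Lorentz frame. Thus ${\cal M}_\alpha$ is a covariant function of $u$ and $P$, analytic in the tube.

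We evaluate it first at $P=iY$, with $Y$ real and future timelike, $u\cdot Y>0$ and $Y$ not parallel to $u$. In the rest frame of $Y$ we have $(P\cdot n)^2=P^2$, and we can write $u=u^0(1,-\tau\hat{\bf z})$ with $u^0,\tau>0$. The invariants give $(u^0)^2=\omega^2/P^2$ and $\Delta=\omega\tau$. By axial symmetry ${\cal M}_\alpha={\cal M}\,u_\alpha$ up to a multiple of $P_\alpha$, and ${\cal M}$ is read from the $z$ component. Setting $y=1+\tau\cos\theta$ and then $z=\omega y/2$, we find
\begin{align}
{\cal M}&=-\frac{P^2}{4\tau^3\omega^2}\int_{1-\tau}^{1+\tau}dy\,(y-1)\left[\frac{\omega^2|y|}{\omega^2y^2-4E^2}+2\delta(y)\ln|E|\right]\notag\\
&=-\frac{P^2}{4\Delta^3}\left[\int_{z_2}^{z_1}dz\,\sgn(\im z)\,\frac{(2z-\omega)z}{z^2-E^2}-(1-\varsigma_2)\,\omega\ln|E|\right],
\label{Mz}
\end{align}
where the path runs along the imaginary axis.

On either half of that axis, a primitive of $(2z-\omega)z/(z^2-E^2)$ is $K(z)=2z-\omega\ln|z|-L(z,E)$, with
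\begin{equation}
L(z,E)=\left(E+\frac\omega2\right)\ln\left(1+\frac Ez\right)-\left(E-\frac\omega2\right)\ln\left(1-\frac Ez\right).
\end{equation}
All logarithms are principal. For nonreal $z$ with $|z|<|E|$ and $\varsigma=\sgn\im z$, this can be rewritten as
\begin{equation}
L(z,E)=-i\pi\varsigma|E|+\omega\ln\frac{|E|}{-i\varsigma z}+2E\,{\rm arctanh}\frac zE+\frac\omega2\ln\left(1-\frac{z^2}{E^2}\right).
\label{Lsmall}
\end{equation}
In particular $K(\pm i0)=\pm i\pi|E|-\omega\ln|E|$.

For type I the bracket in Eq.~(\ref{Mz}) is $K(z_1)-K(z_2)$. For type II it is
\[
K(z_1)+K(z_2)-K(i0)-K(-i0)-2\omega\ln|E|=K(z_1)+K(z_2),
\]
so the terms that are nonanalytic at $E=0$ cancel. In both cases ${\cal M}$ equals, up to a term independent of $E$,
\begin{equation}
R(E)=\frac{P^2}{4}\sum_{j=1,2}\frac{\varsigma_j}{d_j^{\,3}}\,L(z_j,E).
\label{R}
\end{equation}

This expression is symmetric in the two roots, which are never real, so it is analytic in the tube wherever $\Delta\neq0$. For type II, $\Delta$ has no zeros. For type I its zeros are removable singularities, because the integral in Eq.~(\ref{Mz}) is $O(\Delta^3)$. Two analytic functions on the tube that agree on an open set of purely imaginary $P$ agree everywhere. We have thus shown, for every real ${\bf q}$ and $\im\omega>0$, that
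\begin{equation}
\lim_{\Lambda\to\infty}\left[\rho^{\mu\nu}(E,p)-\rho^{\mu\nu}(E',p)\right]={\cal T}^{\mu\nu}\left[R(E)-R(E')\right],\qquad
{\cal T}^{\mu\nu}=-i\frac{e^2}{2\pi^2}\,\chi\,\epsilon^{\mu\nu\lambda\kappa}U_\lambda\,p_\kappa .
\label{diff}
\end{equation}

We define the form factor of the node by $F(p;\mu,0)=\int_0^\mu R(E)\,dE$. An integration by parts, with $Q/2$ as the primitive of $E+\omega/2$, yields
\begin{equation}
F(p;\mu,0)=\frac{P^2}{4}\sum_{j=1,2}\frac{\varsigma_j}{d_j^{\,3}}\left[\frac12\sum_{\xi=\pm1}\xi\,Q(\xi\mu)\ln\left(1+\frac{\xi\mu}{z_j}\right)-\mu(\omega-z_j)\right],\qquad
Q(E)=(E+z_1)(E+z_2).
\label{F0}
\end{equation}
For type I both $I_\alpha$ and $R$ vanish at $E=0$, so ${\cal T}^{\mu\nu}F$ is the complete medium contribution. For type II, Eq.~(\ref{diff}) leaves $\rho$ undetermined by a constant in $E$. The cutoff therefore affects the medium contribution only through a term linear in $\mu$.

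\subsection{The finite-temperature contribution}

In accordance with Eq.~(\ref{avg}) we set $F(p;\mu,T)=\langle F(p;E,0)\rangle$. Since $\langle E\rangle=\mu$, the cutoff dependent linear term acquires no temperature dependence.

The average can be done with Jensen's representation of the Hurwitz zeta function \cite{JB},
\[
(x-1)\,\zeta(x,a)=\frac\pi2\int_{-\infty}^\infty dt\,\frac{(a-\frac12+it)^{1-x}}{\cosh^2\pi t},\qquad {\rm Re}\,a>\frac12 .
\]
For each term of Eq.~(\ref{F0}) define
\begin{equation}
Z=-\frac{i\varsigma_j(z_j+\xi E)}{2\pi T},\qquad a_{j\xi}=\frac12+\langle Z\rangle=\frac12-\frac{i\varsigma_j(z_j+\xi\mu)}{2\pi T}.
\label{a}
\end{equation}
Then ${\rm Re}\,Z>0$, and the representation reads $\langle Z^{1-x}\rangle=(x-1)\zeta(x,a_{j\xi})$. Its derivatives at $x=0$ and $x=-1$ are, with $\zeta'=\partial_x\zeta$,
\begin{equation}
\langle Z\ln Z\rangle=\ln\Gamma(a_{j\xi})-\tfrac12\ln2\pi+\langle Z\rangle,\qquad
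\langle Z^2\ln Z\rangle=2\zeta'(-1,a_{j\xi})+\tfrac12\langle Z\rangle^2-\tfrac1{24}.
\label{ZlnZ}
\end{equation}
In Eq.~(\ref{F0}) we substitute
\[
Q(\xi E)=-4\pi^2T^2Z^2-2\pi i\varsigma_jTd_jZ,\qquad \ln\left(1+\frac{\xi E}{z_j}\right)=\ln Z-\ln\frac{-i\varsigma_jz_j}{2\pi T}.
\]
After the sum over $\xi$, the polynomial terms of Eq.~(\ref{ZlnZ}) contribute $\mu(\omega-z_j)$ and cancel the last term of Eq.~(\ref{F0}). Using also $Q(E)-Q(-E)=2\omega E$, we arrive at our first result:
\begin{equation}
\boxed{\begin{gathered}
{\cal B}_\lambda(p)=\chi\,U_\lambda\,F(p;\mu,T),\\
F=-\frac{P^2}{4}\sum_{j=1,2}\frac{\varsigma_j}{d_j^{\,3}}\left\{\omega\mu\ln\frac{-i\varsigma_jz_j}{2\pi T}
+\sum_{\xi=\pm1}\xi\left[4\pi^2T^2\,\zeta'(-1,a_{j\xi})+i\pi\varsigma_jT\,d_j\ln\Gamma(a_{j\xi})\right]\right\}.
\end{gathered}}
\label{FT}
\end{equation}
The two types of cone differ only in the sign $\varsigma_2$. Real frequencies are reached by $\omega\to\omega+i0$. The contributions of the two chiralities add, and each may have its own chemical potential. In terms of the fields, a node produces
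\begin{equation}
J^0=\frac{e^2}{2\pi^2}\,\chi F\,(\mathbb A^{-1}\bV)\cdot{\bf B},\qquad
{\bf J}=-\frac{e^2}{2\pi^2}\,\chi F\left[(\mathbb A^{-1}\bV)\times{\bf E}+(1-\V^2)\,{\bf B}\right].
\label{currents}
\end{equation}

\subsection{The lattice contribution}
\label{lattice}

The pockets attached to a type-II node extend to momenta where the linear model fails, so the relevance of Eq.~(\ref{FT}) to a crystal needs a proof. Consider any tight-binding model with finitely many orbitals per cell and hoppings of finite range. We assume the following about its spectrum at zero energy.
\begin{itemize}
\item[(i)] At finitely many points ${\bf k}_a$ exactly two bands meet, with linearizations of the form (\ref{node}), $\mathbb A_a$ invertible and $\V_a\neq1$.
\item[(ii)] Every other zero eigenvalue of $H({\bf k})$ is simple and has nonzero velocity.
\end{itemize}
Fermi surfaces of any size, and nodes at other energies, are allowed. We use lattice units, fix any $c_0>0$, and take
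\begin{equation}
\im\omega\geq c_0|p|,\qquad 0<|p|=(|\omega|^2+{\bf q}^2)^{1/2}\leq p_* .
\label{sector}
\end{equation}
The small constants $p_*$, $\ell_*$, $E_*$, $c_1$ and the generic constant $C$ depend only on the model and on $c_0$. Tensor indices are suppressed, and a subscript $a$ marks quantities built from the linearization at ${\bf k}_a$.

\paragraph{A simple band.}
Let ${\bf k}$ range over a compact set on which $E_s$ is simple. For small $p$ we separate the pole of that band in Eq.~(\ref{W}),
\[
w_s=\frac{N({\bf q})}{\omega-D({\bf q})}+S(p),\qquad D({\bf q})=E_s({\bf k}+{\bf q})-E_s({\bf k}),\qquad
N({\bf q})=\tr\left[{\cal P}_s({\bf k})v^{[\mu}{\cal P}_s({\bf k}+{\bf q})v^{\nu]}\right].
\]
The functions $N$, $D$ and $S$ are smooth, $D$ is real and $D(0)=0$. Moreover $N(0)=0$, because $\tr[{\cal P}v^\mu{\cal P}v^\nu]$ is symmetric for a projector of rank one. Hence
\begin{equation}
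W_s=\frac{\omega\,[N({\bf q})+N(-{\bf q})]+[N({\bf q})D(-{\bf q})-N(-{\bf q})D({\bf q})]}{[\omega-D({\bf q})]\,[\omega+D(-{\bf q})]}+S(p)-S(-p).
\label{simple}
\end{equation}
The first bracket in the numerator is $O({\bf q}^2)$. The second is odd in ${\bf q}$ and vanishes to second order, so it is $O(|{\bf q}|^3)$. Each factor in the denominator has modulus at least $c_0|p|$, while its ${\bf k}$ derivatives are $O(|p|)$.

It follows that $W_s$ and its ${\bf k}$ derivatives are $O(|p|)$. The same holds for derivatives with respect to any additional smooth parameter. Equation (\ref{simple}) also shows that $W_s({\bf k},\varepsilon p)/\varepsilon$ converges as $\varepsilon\to0^+$, together with its ${\bf k}$ derivatives.

\paragraph{A shell around a node.}
Near ${\bf k}_a$ the two crossing bands are separated from the others. There is therefore a smooth unitary matrix ${\cal U}({\bf k})$ such that ${\cal U}^\dagger H{\cal U}=h\oplus h_\perp$, where $h$ is $2\times2$, $h({\bf k}_a)=0$ and $h_\perp$ is invertible. Put
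\[
{\bf k}={\bf k}_a+\ell\bm\kappa,\qquad p=\ell p',\qquad
h_\ell(\bm\kappa)=\frac{h({\bf k}_a+\ell\bm\kappa)}{\ell}=\int_0^1dx\,\bm\kappa\cdot\nabla h({\bf k}_a+x\ell\bm\kappa).
\]
The rescaled resolvent is
\begin{equation}
\ell\,G(\ell z,{\bf k})={\cal U}\left[(z-h_\ell)^{-1}\oplus\ell\,(\ell z-h_\perp)^{-1}\right]{\cal U}^\dagger .
\label{Gscaled}
\end{equation}
For the two crossing bands define $\tilde E_s=E_s/\ell$ and $\tilde W_s(\ell;\bm\kappa,p')=\ell\,W_s({\bf k},p)$. We consider them on the annulus $\frac12\leq|\bm\kappa|\leq2$, for $0\leq\ell\leq\ell_*$ and $\ell|p'|\leq p_*$. By Eq.~(\ref{Gscaled}) they are smooth down to $\ell=0$, where they reduce to the corresponding quantities of the linear model (\ref{node}). We claim that
\begin{equation}
|\partial_\kappa^n\tilde W_s|\leq C\min\left(|p'|,|p'|^{-1}\right),\qquad
|\partial_\ell\,\partial_\kappa^n\tilde W_s|\leq C|p'|,\qquad n\leq2 .
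\label{Wbounds}
\end{equation}

For $|p'|\leq c_1$ this follows from Eq.~(\ref{simple}) with $\ell$ as the additional parameter, since the eigenvalues of $h_\ell$ are simple near the annulus.

For $|p'|\geq c_1$, both blocks of Eq.~(\ref{Gscaled}), taken at $z=\tilde E_s\pm\omega'$ and momentum $\bm\kappa\pm{\bf q}'$, are $O(1/|p'|)$. For the first block this holds because $h_\ell$ is Hermitian, and for the second because $\ell\leq p_*/|p'|$. A derivative with respect to $\bm\kappa$ does not worsen this bound. A derivative with respect to $\ell$ costs at most a factor $C|p'|$, as we check for each factor:
\begin{itemize}
\item On ${\cal U}$, the projector or a vertex it gives at most $O(|p'|)$.
\item On the first block it gives $\partial_\ell(h_\ell-\tilde E_s)=O(|p'|^2)$ and one more resolvent.
\item On the second block it gives a result of order one.
\end{itemize}
Mixed derivatives obey the same count, since $\partial_\ell\partial^n_\kappa h_\ell=O(|p'|)$ for $n\geq1$. Thus $\partial_\ell\partial^n_\kappa\tilde W_s=O(1)$ in this range, and Eq.~(\ref{Wbounds}) is proved.

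Now choose a smooth $\phi$ equal to one for $|\bm\kappa|\leq1$ and to zero for $|\bm\kappa|\geq2$. The contribution of a shell is described by
\begin{equation}
\Phi_a(\ell;E',p')=-e^2\sum_{s=\pm}\int\frac{d^3\kappa}{(2\pi)^3}\,[\phi(\bm\kappa)-\phi(2\bm\kappa)]\,\delta(E'-\tilde E_s)\,\tilde W_s .
\end{equation}
At $\ell=0$ the velocity is $\nabla\tilde E_s=\mathbb A_a^T(\bV_a+{\bf n})$, which never vanishes because $\V_a\neq1$. It therefore stays bounded away from zero for $\ell\leq\ell_*$. With ${\bf t}=\nabla\tilde E_s/|\nabla\tilde E_s|^2$, integration by parts gives, for any smooth $g$ supported in the annulus,
\[
\partial_{E'}\!\int\delta(E'-\tilde E_s)\,g=\int\delta(E'-\tilde E_s)\,\nabla\cdot({\bf t}g),\qquad
\partial_\ell\!\int\delta(E'-\tilde E_s)\,g=\int\delta(E'-\tilde E_s)\left[\partial_\ell g-\nabla\cdot({\bf t}\,g\,\partial_\ell\tilde E_s)\right].
\]
The integral of $\delta(E'-\tilde E_s)$ over the annulus is uniformly bounded. Equation (\ref{Wbounds}) then implies
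\begin{equation}
|\Phi_a|+|\partial_{E'}\Phi_a|\leq C\min\left(|p'|,|p'|^{-1}\right),\qquad
|\partial_\ell\partial_{E'}\Phi_a|\leq C|p'|,\qquad \Phi_a=0\ \ \mbox{for}\ \ |E'|>C .
\label{Phibounds}
\end{equation}

\paragraph{The sum over shells.}
Let $\ell_j=2^{-j}\ell_*$. The shells with $j\geq0$ add up to $\phi(({\bf k}-{\bf k}_a)/\ell_*)$, so that
\begin{equation}
\rho(E,p)=\rho_{\rm out}(E,p)+\sum_a\sum_{j\geq0}\ell_j\,\Phi_a(\ell_j;E/\ell_j,p/\ell_j),\qquad |E|\leq E_* .
\label{shells}
\end{equation}
Here $\rho_{\rm out}$ comes from momenta at distance at least $\ell_*$ from all the nodes. By (ii) and compactness we can choose $E_*\leq\frac12$ so that the corresponding Fermi surfaces have simple bands and nonzero velocity. Equation (\ref{simple}) and the same integration by parts give $\partial_E\rho_{\rm out}=O(|p|)$. The series converges uniformly, so $\rho$ is continuous at $E=0$.

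The linear model has the same decomposition, with $\Phi_a(0;\cdot,\cdot)$ and with $j$ running over all integers once its cutoff is removed. By Eq.~(\ref{Phibounds}) the differentiated series converges uniformly, and Eq.~(\ref{diff}) identifies its sum:
\begin{equation}
{\cal T}_a\,\partial_ER_a(E)=\sum_{j=-\infty}^\infty(\partial_{E'}\Phi_a)(0;E/\ell_j,p/\ell_j),\qquad |{\cal T}_a\,\partial_ER_a|\leq C .
\label{linear}
\end{equation}
We subtract this from the derivative of Eq.~(\ref{shells}). The terms with $j<0$ contribute at most $\sum_{j<0}C|p|/\ell_j=O(|p|)$. For each $j\geq0$ the mean value theorem in $\ell$ bounds the difference by $\ell_j\cdot C|p|/\ell_j=C|p|$. Only the shells with $\ell_j\geq|E|/C$ contribute, and there are $O(\ln(1/|E|))$ of them. Therefore
\begin{equation}
\Big|\partial_E\rho(E,p)-\sum_a{\cal T}_a\,\partial_ER_a(E)\Big|\leq C|p|\ln\frac1{|E|},\qquad 0<|E|\leq E_* .
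\label{key}
\end{equation}

Define $X(p)=\Pi_A(p;0,0)$, $Y(p)=\rho(0,p)$ and the remainder
\[
{\cal E}(E)=\Pi_A(p;E,0)-X(p)-E\,Y(p)-\sum_a{\cal T}_aF_a(p;E,0).
\]
It vanishes at $E=0$ together with its first derivative. Two integrations of Eq.~(\ref{key}) give $|{\cal E}|\leq C|p|E^2\ln(1/|E|)$ for $|E|\leq E_*$.

For the other energies a crude bound is enough. Since $|W_s|\leq C/\im\omega$ and the density of states is finite at $E=0$, the quantities $\Pi_A$, $X$ and $Y$ are $O(1/|p|)$. Equation (\ref{linear}) gives $|{\cal T}_aF_a|\leq CE^2$. Hence $|{\cal E}|\leq C(1+E^2)/|p|$ for all $E$. Finally we take the average (\ref{avg}). If $|\mu|\leq E_*/2$, the energies with $|E|>E_*$ carry a weight of order $e^{-E_*/2T}$.

We have proved our second result. \emph{For every lattice model satisfying (i) and (ii), every $p$ in the region (\ref{sector}), and $\bar E=|\mu|+T\leq E_*/2$,}
\begin{equation}
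\boxed{\;\Pi_A^{\mu\nu}(p;\mu,T)=X^{\mu\nu}(p)+\mu\,Y^{\mu\nu}(p)+\sum_a{\cal T}_a^{\mu\nu}F_a(p;\mu,T)
+O\!\left(|p|\,\bar E^2\ln\frac1{\bar E}+\frac{e^{-E_*/2T}}{|p|}\right),\;}
\label{main}
\end{equation}
\emph{where $F_a$ is given by Eq.~(\ref{FT}), and $X$ and $Y$ depend on neither $\mu$ nor $T$.}

The function $F_a$ is homogeneous of degree one in $(p,\mu,T)$. If these variables are all scaled by a small factor $\varepsilon$, the nodal term is of order $\varepsilon^2$ and the error is of order $\varepsilon^3\ln(1/\varepsilon)$. The exponential term is absent at $T=0$, and it is negligible unless $|p|$ is exponentially small in $1/T$. The leading temperature dependence of $\Pi_A$ at fixed $\mu$, and its leading nonlinear dependence on $\mu$, are thus determined by $\chi_a$, $\mathbb A_a$ and $\bV_a$ alone.

\paragraph{The term linear in $\mu$.}
If all the nodes are of type I and there is no other Fermi surface at zero energy, then $Y=0$. In general the singular part of $Y$ is also fixed by the nodes. For $p\to0$ along a fixed direction, Eqs.~(\ref{Lsmall}) and (\ref{R}) give, up to $O(|p|^2/E^2)$,
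\begin{equation}
R_{\rm I}=\frac{P^2}{4\Delta^3}\left[2\Delta-\omega\ln\frac{z_1}{z_2}\right],\qquad
R_{\rm II}=\frac{\omega P^2}{4\Delta^3}\left[\ln\frac{4E^2}{u^2P^2}+2\right]
\label{Rlong}
\end{equation}
for the two types. Now write
\[
Y(p)=\rho(E_*,p)-\sum_a{\cal T}_aR_a(E_*)-\int_0^{E_*}{\cal E}''(E)\,dE ,
\]
replace $p$ by $\varepsilon p$ and divide by $\varepsilon$. At each $E\neq0$ the Fermi surface is regular. Hence the first term and the integrand have limits as $\varepsilon\to0$, by Eqs.~(\ref{simple}) and (\ref{Lsmall}). The integrand is dominated by the integrable bound (\ref{key}). Only $R_{\rm II}$ fails to converge, so along each direction
\begin{equation}
Y(p)=\sum_{a\,\in\,{\rm II}}{\cal T}_a\,\frac{\omega P_a^2}{4\Delta_a^3}\,\ln\left(u_a^2P_a^2\right)+Y_1(p)+o(|p|),
\label{Y}
\end{equation}
with $Y_1$ homogeneous of degree one. The function $Y_1$ depends on the whole Fermi surface. It takes the place of the cutoff, and it need not be proportional to the tensors ${\cal T}_a$.

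\subsection{Particular cases}

We first compare with the known type-I results. For $|p|\ll\bar E$, Eq.~(\ref{Rlong}) gives $F\simeq\mu R_{\rm I}$ at every temperature. At ${\bf q}=0$ we have $P^2=\omega^2$ and $\Delta=\omega\V$, so that
\begin{equation}
F\to\frac{\mu}{2\V^3}\left(\V-{\rm arctanh}\,\V\right).
\end{equation}
This reproduces the $\mu$-dependent spatial vector ${\cal B}^i$ of Ref.~\cite{GMU}, and with it the Hall conductivity. At $\omega=0$ we find instead $F\to-\mu/[2(1-\V^2)]$. The magnetic term in Eq.~(\ref{currents}) then becomes the usual chiral magnetic current $e^2\chi\mu{\bf B}/4\pi^2$. The limit $p\to0$ depends on the direction, as emphasized in Ref.~\cite{WS1}, so no constant ${\cal B}_\lambda$ describes the entire long-wavelength response.

A stronger check is available at finite $p$. For $\mathbb A=1$, ${\bf q}$ along $\bV$ and $x=\omega/q-\V$, one has
\[
P^2=q^2(x^2-1),\qquad \Delta=q(1+x\V),\qquad z_{1,2}=\tfrac q2(x\pm1)(1\pm\V).
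\]
For a transverse wave, Eq.~(\ref{currents}) becomes ${\bf J}=(e^2\chi\mu/4\pi^2)\,{\cal S}\,{\bf B}$ with ${\cal S}=-2F\Delta/(q\mu)$. Inserting Eq.~(\ref{F0}),
\begin{equation}
{\cal S}=\frac{1-x^2}{2(1+x\V)}+\frac{q(1-x^2)}{16\mu}\sum_{\xi=\pm1}\xi\left[\frac{(\omega+2\xi\mu)^2}{\Delta^2}-1\right]\ln\frac{1+\xi\mu/z_1}{1+\xi\mu/z_2},
\end{equation}
which coincides with Eqs.~(8)--(10) of Ref.~\cite{WS1}. The ratio $1-\V^2$ between the chiral magnetic and Hall coefficients was found there at long wavelengths. Equation (\ref{currents}) shows that it holds for all $p$ and $T$.

For type II at $T=0$ and $|p|\ll|\mu|$, Eq.~(\ref{Rlong}) gives
\[
F\simeq\frac{\omega P^2}{4\Delta^3}\,\mu\ln\frac{4\mu^2}{u^2P^2}.
\]
The logarithm of $p$ cancels against Eq.~(\ref{Y}). What remains is $\mu\ln\mu^2$ in lattice units, the counterpart of the cutoff logarithm of Ref.~\cite{ZT}. Its thermal average follows from the first identity in Eq.~(\ref{ZlnZ}) with $Z\to iE/2\pi T$. For $|p|\ll T$ we obtain
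\begin{equation}
F(p;\mu,T)-F(p;\mu,0)\simeq\frac{\omega P^2}{\Delta^3}\,\pi T\,{\cal G}\!\left(\frac{\mu}{2\pi T}\right),\qquad
{\cal G}(y)=\im\ln\Gamma\left(\tfrac12+iy\right)-y\ln|y|+y .
\end{equation}
The terms $X$ and $Y$ drop out of such a difference, and type-I nodes do not contribute in this limit. By Eq.~(\ref{main}), the leading thermal shift of the uniform low-frequency Hall current of the crystal, at fixed $\mu$, is
\begin{equation}
{\bf J}(T)-{\bf J}(0)\simeq-\frac{e^2T}{2\pi}\,{\cal G}\!\left(\frac{\mu}{2\pi T}\right)\sum_{a\,\in\,{\rm II}}\frac{\chi_a}{\V_a^3}\,(\mathbb A_a^{-1}\bV_a)\times{\bf E}.
\label{shift}
\end{equation}
This contains no cutoff and no information about the shape of the pockets. For large $y$ one has ${\cal G}\simeq1/(24y)$, which is the Sommerfeld correction to the $\mu\ln\mu^2$ term.

\section{Summary and conclusions}

We have calculated the medium part of the CPT odd quadratic effective action of the SME sector (\ref{action}) to all orders in derivatives. Each node contributes a fixed vector $U_\lambda$ times the scalar form factor (\ref{FT}). This removes four restrictions of Ref.~\cite{GMU}: first order in $p$, zero temperature, $\V<1$ and $\Gamma^0=\gamma^0$. It also supplies the response at arbitrary angles that was left open in Ref.~\cite{WS1}.

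For type-II cones, Eq.~(\ref{main}) identifies which part of the continuum calculation survives in a crystal. The nodes determine the leading temperature dependence, the leading nonlinear dependence on $\mu$ and the logarithm in Eq.~(\ref{Y}). The functions $X$ and $Y_1$ require the full band structure. Equation (\ref{shift}) is a consequence with no adjustable parameter, and it distinguishes type-II from type-I nodes in materials where symmetry allows a Hall effect.

The calculation concerns clean, noninteracting fermions and excludes the critical tilt $\V=1$. The continuum formula extends to real frequencies, but the lattice error bound has been proved only in the regions (\ref{sector}), with constants that depend on $c_0$. A bound on the real axis would have to account for the displacement of the absorption thresholds by band curvature. That problem, and the corresponding analysis of the CPT even sector, remain open.

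\begin{thebibliography}{99}
\bibitem{CK} D. Colladay and V. A. Kosteleck\'y, Phys. Rev. D {\bf 55}, 6760 (1997); {\bf 58}, 116002 (1998).
\bibitem{JK} R. Jackiw and V. A. Kosteleck\'y, Phys. Rev. Lett. {\bf 82}, 3572 (1999).
\bibitem{ZB} A. A. Zyuzin and A. A. Burkov, Phys. Rev. B {\bf 86}, 115133 (2012).
\bibitem{Soluyanov} A. A. Soluyanov {\it et al.}, Nature {\bf 527}, 495 (2015).
\bibitem{GMU} A. G\'omez, A. Mart\'in-Ruiz and L. F. Urrutia, Phys. Lett. B {\bf 829}, 137043 (2022), arXiv:2201.09420.
\bibitem{GMMU} A. G\'omez, R. Mart\'inez von Dossow, A. Mart\'in-Ruiz and L. F. Urrutia, Phys. Rev. D {\bf 109}, 065005 (2024), arXiv:2312.07791.
\bibitem{MMU} R. Mart\'inez von Dossow, A. Mart\'in-Ruiz and L. F. Urrutia, ``Anomalous Hall effect in anisotropic type-II Weyl semimetals,'' arXiv:2605.19315.
\bibitem{KW} D. E. Kharzeev and H. J. Warringa, Phys. Rev. D {\bf 80}, 034028 (2009).
\bibitem{SAP} J. F. Steiner, A. V. Andreev and D. A. Pesin, Phys. Rev. Lett. {\bf 119}, 036601 (2017).
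\bibitem{MC} S. P. Mukherjee and J. P. Carbotte, ``Absorption of circular polarized light in tilted type-I and II Weyl semimetals,'' arXiv:1705.08867.
\bibitem{WS1} E. C. I. van der Wurff and H. T. C. Stoof, ``Anisotropic chiral magnetic effect from tilted Weyl cones,'' arXiv:1707.00598.
\bibitem{WS2} E. C. I. van der Wurff and H. T. C. Stoof, ``Magnetovortical and thermoelectric transport in tilted Weyl metals,'' arXiv:1903.10985.
\bibitem{ZT} A. A. Zyuzin and R. P. Tiwari, JETP Lett. {\bf 103}, 717 (2016), arXiv:1601.00890.
\bibitem{FZB} Y. Ferreiros, A. A. Zyuzin and J. H. Bardarson, ``Anomalous Nernst and thermal Hall effects in tilted Weyl semimetals,'' arXiv:1707.01444.
\bibitem{MMT} T. M. McCormick, R. C. McKay and N. Trivedi, ``The semiclassical theory of anomalous transport in type-II topological Weyl semimetals,'' arXiv:1707.06222.
\bibitem{Weldon} H. A. Weldon, Phys. Rev. D {\bf 26}, 1394 (1982).
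\bibitem{TCG} S. Tchoumakov, M. Civelli and M. O. Goerbig, Phys. Rev. Lett. {\bf 117}, 086402 (2016).
\bibitem{JJ} Z. Jalali-Mola and S. A. Jafari, ``Polarization tensor for tilted Dirac fermion materials: Covariance in deformed Minkowski spacetime,'' arXiv:1904.13277.
\bibitem{Mastropietro} V. Mastropietro, ``Interacting Weyl semimetals on a lattice,'' arXiv:1310.5638.
\bibitem{GMP} A. Giuliani, V. Mastropietro and M. Porta, ``Anomaly non-renormalization in interacting Weyl semimetals,'' arXiv:1907.00682.
\bibitem{JB} F. Johansson and I. V. Blagouchine, ``Computing Stieltjes constants using complex integration,'' Math. Comp. {\bf 88}, 1829 (2019).
\end{thebibliography}

\end{document}
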